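\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{obs}{Observation}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\CC}{\mathcal C}
\newcommand{\e}{\mathbf e}
\newcommand{\NED}{\mathrm{NED}}
\newcommand{\Ptwo}{\Pi_2^{\mathrm p}}

\begin{document}
\title{Comparison of Oracles: A Complexity Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An oracle is a partially informed source of public signals. It dominates another oracle if it can reproduce the latter's equilibrium outcomes in every game. Lagziel, Lehrer and Wang characterize dominance when the players have two common knowledge components, and leave the general case open. We show that this problem has a sharp threshold. Join two atoms of the second oracle's partition when some component meets both. If the resulting graph is a forest, dominance is equivalent to local refinement together with balanced loops, and is decidable in polynomial time. For every fixed graph that contains a cycle, deciding dominance is $\Ptwo$-complete. This holds already with three atoms, two players and two states in each component. In contrast, equivalence of oracles is always decidable in polynomial time.
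\end{abstract}

\noindent\emph{Journal of Economic Literature} classification numbers: C72, D82, D83.

\noindent Keywords: oracle; dominance; common knowledge component; information loops; computational complexity.

\section{Introduction}

A regulator or a rating agency seldom knows all that market participants know, and its announcements are limited by its own evidence. \citet{PartII}, henceforth Part~II, model such a source as an \emph{oracle}: a partition of the state space from which any measurable public experiment can be generated. They ask when Oracle~1, with partition $F_1$, can reproduce the equilibrium outcomes of Oracle~2, with partition $F_2$.

Two conditions are necessary. First, $F_1$ must refine $F_2$ inside every \emph{common knowledge component} (CKC) of the players. Second, the atoms of $F_1$ may chain several CKCs into an \emph{information loop}, and every such loop must be \emph{balanced}: the likelihood ratios that Oracle~2 can create along it must multiply to one. Part~II shows that these conditions suffice when there are two CKCs, when $F_1$ has no loops, and when its loops are non-informative. It leaves the characterization for more than two CKCs open.

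For example, take three CKCs $\{\omega_j,\overline\omega_j\}$, with indices modulo $3$. Let the atoms of $F_2$ be $\{\overline\omega_j,\omega_{j+1}\}$ and those of $F_1$ be $\{\omega_j,\overline\omega_{j+1}\}$. Both conditions hold, yet dominance fails because the two oracles traverse the CKCs in opposite orders. One might hope that a finer condition on loops would complete the characterization.

This paper determines how far the two conditions go and what lies beyond them. Given $F_2$, they characterize dominance for all $F_1$ if and only if $F_2$ has no loop through three or more distinct CKCs and atoms (Theorem~\ref{thm:balance}). This contains the three sufficiency results of Part~II.

Our main result, Theorem~\ref{thm:dichotomy}, shows that once such loops are allowed the problem becomes complete for $\Ptwo$, the second level of the polynomial hierarchy. Three atoms of $F_2$ are enough. Unless the hierarchy collapses, neither dominance nor its failure has short, efficiently checkable certificates. This excludes any criterion that submits each loop to an efficient test. It also excludes any criterion that asks for one efficiently checkable decomposition of the CKCs.

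The reason is that dominance contains two quantifiers. Oracle~2 chooses likelihood ratios, and Oracle~1 then chooses which CKCs will read its signal in the same way. Theorem~\ref{thm:encoding} shows that, with $k\ge3$ atoms, this interaction expresses every polynomial min--max inequality in $k-1$ real variables and any number of binary variables.

\subsection{Relation to literature}

The comparison of oracles builds on \citet{Blackwell} and on the CKCs of \citet{Aumann}. The closest work is Part~II and its successor, \citet{Revised}. The latter reduces dominance to matching posteriors within CKCs. It characterizes equivalence by order-preserving covers of loops, and proves that such covers suffice for dominance under a separation assumption on the loops. It does not characterize dominance in general. \citet{Joint} describe the posteriors that a single signal can induce through product conditions along cycles, in the spirit of \citet{RN}.

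We borrow balance and the use of generic signal probabilities from Part~II, and posterior matching from its successor. Our auxiliary Lemma~\ref{lem:system} combines these with the standard support bound for extreme experiments. Gluing by conditional independence goes back to \citet{Vorobev}. The hardness proof uses the one-in-three clauses of \citet{Schaefer}, and the form of the dichotomy is modeled on \citet{HN}. Second-level hardness for a different question about the value of information appears in \citet{Berker}.

\heading{The structure of the paper.}
Section~\ref{sec:model} presents the model, and Section~\ref{sec:loops} introduces balanced sets. Section~\ref{sec:balance} finds the range of the balance criterion. Section~\ref{sec:main} states the dichotomy, and Section~\ref{sec:equiv} treats equivalence. The proofs are in the appendix.

\section{The model}\label{sec:model}

There are $n\ge2$ players and a finite state space $\Omega$ with a strictly positive common prior $\mu$. Player $i$ observes a partition $\Pi_i$. The CKCs are the atoms of the finest common coarsening of these partitions, and $\CC$ is the set of CKCs. A game $G$ specifies finite action sets and payoffs that depend on the state and the action profile.

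Oracle $j$ has a partition $F_j$. Its strategy $\tau_j$ is an $F_j$-measurable map from $\Omega$ to distributions on a finite set of signals. The strategy and the realized signal are public. We write $\NED(G(\tau_j))$ for the set of distributions over states and action profiles induced by Nash equilibria. An \emph{environment} is the list of all these partitions.

\subsection{Partial ordering of oracles}

\begin{definition}\label{def:dom}
Oracle~1 \emph{dominates} Oracle~2 if for every $\tau_2$ and $G$ there is a $\tau_1$ with $\NED(G(\tau_2))\subseteq\NED(G(\tau_1))$. Two oracles are \emph{equivalent} if each dominates the other.
\end{definition}

Part~II writes this definition with an equality, but argues by matching posteriors. Matching posteriors cannot deliver equality, since a redundant signal serves as a public coin. \citet{Revised} use inclusion, as we do. They also require $\tau_1$ to be independent of $G$, which makes no difference by Lemma~\ref{lem:system}. The version with equality has a simple answer in which loops play no role.

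\begin{obs}\label{obs:equality}
Definition~\ref{def:dom} holds with equality in place of inclusion if and only if $F_1$ refines $F_2$.
\end{obs}

\section{Information loops and balanced sets}\label{sec:loops}

Let $\Gamma_j$ be the bipartite graph whose nodes are the CKCs and the atoms of $F_j$, with an edge for every non-empty intersection. Each cycle of $\Gamma_j$ gives an $F_j$-loop in the sense of Part~II, and each $F_j$-loop traces a closed walk. Cycles are always simple, and a cycle is \emph{long} if it visits at least three CKCs. A \emph{block} is a maximal $2$-connected subgraph, or an edge that lies on no cycle.

Suppose that $F_1$ refines $F_2$ in every CKC. Write $a\sim C$ when the atom $a\in F_1$ meets $C\in\CC$. The \emph{label} $\ell_C(a)$ is the atom of $F_2$ that contains $a\cap C$. Let $V=F_2$ and $k=|V|$. We assume $k\ge2$, since an oracle with one atom is dominated by every oracle. Let $\e_u$ denote the unit vectors of $\mathbb Z^V$, and let $Z(C)\in\{0,1\}$ indicate whether $C\in Z$.

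\begin{definition}
A set $Z\subseteq\CC$ is \emph{balanced} if it has a \emph{potential} $\psi_Z:F_1\to\mathbb Z^V$, meaning that
\begin{equation}\label{eq:pot}
\psi_Z(b)-\psi_Z(a)=Z(C)\bigl(\e_{\ell_C(b)}-\e_{\ell_C(a)}\bigr)\quad\text{whenever }a,b\sim C.
\end{equation}
It is \emph{plain} if some $\phi_Z:F_1\to V$ agrees with $\ell_C$ for every $C\in Z$ and is constant on the atoms meeting $C$ for every $C\notin Z$.
\end{definition}

A set is balanced exactly when the right side of \eqref{eq:pot} sums to zero around every cycle. Thus $\CC$ is balanced exactly when every $F_1$-loop is $F_2$-balanced in the sense of Part~II (see Proposition~1 there). A plain set has the potential $\e_{\phi_Z(a)}$. Disjoint unions of balanced sets are balanced.

We now write a linear system for each connected component of $\Gamma_1$. To ease notation, take $\Gamma_1$ to be connected. Fix a \emph{root} $o\in F_1$ and normalize $\psi_Z(o)=0$. The coordinates of $\psi_Z(a)$ then sum to zero.

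A \emph{positive experiment} is a strictly positive stochastic matrix $P=(P_u(s))_{u\in V,s\in S}$ with $|S|\ge2$. Put $P(s)=(P_u(s))_{u\in V}$ and $p^g=\prod_u p_u^{g_u}$. A coloring $\sigma:\CC\to S$ is \emph{admissible} if all its color classes are balanced. For such $\sigma$ let
\[
L_a(\sigma)=\prod_{s\in S}P(s)^{\psi_{\sigma^{-1}(s)}(a)} .
\]
The system has an unknown $x_\sigma\ge0$ for every admissible coloring, and reads
\begin{equation}\label{eq:sys}
\sum_{\sigma:\ \sigma(C)=s}x_\sigma L_a(\sigma)=P_{\ell_C(a)}(s)\qquad(a\sim C,\ s\in S).
\end{equation}
By \eqref{eq:pot}, the equations for one pair $(C,s)$ and different atoms $a$ are proportional. Here $\sigma$ is a signal of Oracle~1 that is read as $\sigma(C)$ in $C$, and $x_\sigma L_a(\sigma)$ is its probability at $a$.

\begin{lemma}\label{lem:system}
The following are equivalent.
\begin{enumerate}
\item[(i)] Oracle~1 dominates Oracle~2.
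\item[(ii)] $F_1$ refines $F_2$ in every CKC, and \eqref{eq:sys} is solvable for every positive experiment.
\item[(iii)] $F_1$ refines $F_2$ in every CKC, and \eqref{eq:sys} is solvable for every positive experiment with $k$ signals.
\end{enumerate}
In this case $\tau_1$ can be chosen independently of the game.
\end{lemma}

\section{When balanced loops are sufficient}\label{sec:balance}

The \emph{image} of a subgraph of $\Gamma_1$ is the subgraph of $\Gamma_2$ obtained by sending each edge $(C,a)$ to $(C,\ell_C(a))$.

\begin{theorem}\label{thm:balance}
\emph{(a)} Suppose that $F_1$ refines $F_2$ in every CKC, and that no block of $\Gamma_1$ has an image containing a long cycle. Then Oracle~1 dominates Oracle~2 if and only if every $F_1$-loop is $F_2$-balanced.

\emph{(b)} If $\Gamma_2$ has a long cycle, then some $F_1$ refines $F_2$ in every CKC, has only $F_2$-balanced loops, and does not dominate $F_2$.
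\end{theorem}

The assumption on blocks holds when there are two CKCs and when $F_1$ has no loops. It also holds when all $F_1$-loops are $F_2$-non-informative, because each CKC then has a single label in each block. So part~(a) contains Proposition~3 and the sufficiency statements of Theorems~1 and~3 in Part~II. It applies as well whenever $F_2$ has two atoms. Part~(b) uses the failure of order preservation identified in Theorem~2 of Part~II.

\section{The complexity of dominance}\label{sec:main}

Let $K$ be a finite simple graph. An environment has \emph{pattern} $K$ if the atoms of $F_2$ are identified with distinct vertices of $K$, so that two atoms meeting a common CKC are adjacent. The pattern restricts neither $F_1$ nor the number of CKCs. Recall that $\Ptwo$ consists of the problems of the form ``for every short string there is a short string such that a polynomial-time test succeeds.''

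\begin{theorem}\label{thm:dichotomy}
Fix $K$ and consider the environments with pattern $K$.
\begin{itemize}
\item If $K$ is a forest, Oracle~1 dominates Oracle~2 if and only if $F_1$ refines $F_2$ in every CKC and every $F_1$-loop is $F_2$-balanced. This is decidable in polynomial time.
\item If $K$ has a cycle, deciding dominance is $\Ptwo$-complete. It remains so with two players, two states in every CKC, and oracles that both separate these two states.
\end{itemize}
In particular, dominance over an oracle with $k$ atoms is decidable in polynomial time for $k\le2$, and is $\Ptwo$-complete for every fixed $k\ge3$.
\end{theorem}

The hardness follows from the next theorem.

\begin{theorem}\label{thm:encoding}
Let $k\ge3$ and let $f(t_1,\dots,t_{k-1},y_1,\dots,y_r)$ be an integer polynomial, given as a list of monomials. In time polynomial in $k$, the length of the list and the degree, one can construct a two-player environment in which Oracle~1 dominates Oracle~2 if and only if
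\begin{equation}\label{eq:minmax}
\min_{t\in[0,1]^{k-1}}\ \max_{y\in\{0,1\}^r}f(t,y)\ge0 .
\end{equation}
Its pattern is the cycle on $k$ vertices. Every CKC has two states, and both oracles separate them.
\end{theorem}

In the proof, $t$ is the vector of likelihood ratios of a rare signal of Oracle~2, and $y$ records which CKCs receive that signal together. Suitable loops force these choices to satisfy $f(t,y)\ge0$. The harder direction is to reproduce \emph{every} experiment exactly when \eqref{eq:minmax} holds. We chain many copies of one structure so that only one copy, chosen at random, has to be active. The resulting distortion is then small, and it is cancelled in the events where that copy is idle.

Many CKCs are needed for hardness.

\begin{obs}\label{obs:few}
For every fixed number of CKCs, dominance is decidable in polynomial time.
\end{obs}

When both $k$ and the number of CKCs are unbounded, the problem is decidable by Lemma~\ref{lem:system} and Tarski's theorem, and it is at least as hard as \eqref{eq:minmax}. We do not identify its exact complexity class in that case.

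\section{Equivalent oracles}\label{sec:equiv}

Mutual dominance is much simpler. If $F_1$ and $F_2$ coincide in every CKC, then $\Gamma_1$ and $\Gamma_2$ have the same edges, namely the non-empty sets $a\cap C$. The loop conditions in Theorem~4 of Part~II can be replaced by a comparison of blocks.

\begin{proposition}\label{prop:equiv}
The oracles are equivalent if and only if the following hold: their partitions coincide in every CKC; the blocks of $\Gamma_1$ and $\Gamma_2$ have the same edge sets; and two edges of a block share an $F_1$-atom exactly when they share an $F_2$-atom. Hence equivalence is decidable in polynomial time.
\end{proposition}

\appendix
\section{Appendices}

\subsection{Proofs of Lemma \ref{lem:system} and Observation \ref{obs:equality}}

\begin{proof}[Proof of Lemma \ref{lem:system}]
Say that $\tau_1$, with signal set $T$, \emph{mimics} $\tau_2$ if for every CKC $C$ there are maps $\sigma_C:T\to S$ and $\kappa_C:T\to[0,1]$ such that, for all $\omega\in C$ and $s\in S$,
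\begin{equation}\label{eq:mimic}
\tau_1(\theta\mid\omega)=\kappa_C(\theta)\,\tau_2(\sigma_C(\theta)\mid\omega),\qquad
\sum_{\theta:\ \sigma_C(\theta)=s}\kappa_C(\theta)=1 .
\end{equation}
On $C$, the signal $\theta$ is then the signal of $\tau_2$ together with noise that does not depend on the state. Every player knows $C$ and can read $\theta$ as $\sigma_C(\theta)$. Hence $\NED(G(\tau_2))\subseteq\NED(G(\tau_1))$ for every $G$. Mimicry can be arranged separately on the components of $\Gamma_1$ by using disjoint signal sets, so we take $\Gamma_1$ to be connected.

\heading{Step 1: Dominance implies that every positive $\tau_2$ is mimicked.}
Consider the following game. Player $i$ announces some $s\in S$, and may also bet on an ordered pair $(\omega,\omega')$ of states from one atom of $\Pi_i$. The bet pays $1/(\mu(\omega)\tau_2(s\mid\omega))$ at $\omega$, pays $-1/(\mu(\omega')\tau_2(s\mid\omega'))$ at $\omega'$, and pays zero elsewhere. Everyone pays a large fine unless all announcements agree. Under $\tau_2$, announcing the signal and not betting is an equilibrium.

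Let $\tau_1$ support the same outcome, and let $\tau_1(\theta\mid\omega)>0$. The players randomize independently and agree almost surely, so at $(\omega,\theta)$ they all announce one sure $s$. For $\omega'\in\Pi_i(\omega)$, neither of the bets $(\omega,\omega')$ and $(\omega',\omega)$ is profitable. Therefore
\[
\frac{\tau_1(\theta\mid\omega)}{\tau_2(s\mid\omega)}=\frac{\tau_1(\theta\mid\omega')}{\tau_2(s\mid\omega')}.
\]
In particular $\theta$ is sent at $\omega'$, where player $i$ also announces $s$. The announcement and the ratio are thus constant on the CKC, and we call them $\sigma_C(\theta)$ and $\kappa_C(\theta)$. If $\theta$ is never sent on $C$, put $\kappa_C(\theta)=0$. Equality of the outcomes gives the second condition in \eqref{eq:mimic}.

Summing \eqref{eq:mimic} over the signals with $\sigma_C(\theta)=s$ shows that two states of $C$ in one $F_1$-atom have the same distribution under every positive $\tau_2$. So $F_1$ refines $F_2$ in $C$.

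\heading{Step 2: (i) implies (ii).}
Suppose first that no non-trivial product of integer powers of the entries of $P$ equals $1$. Such matrices are dense: after eliminating the last column, the entries are non-proportional irreducible polynomials, so each possible relation holds on a null set.

Let $\tau_1$ mimic $P$. By connectedness, a signal $\theta$ that is sent at some atom is sent at all atoms. Around a cycle of $\Gamma_1$, the ratios $P_{\ell_C(b)}(\sigma_C(\theta))/P_{\ell_C(a)}(\sigma_C(\theta))$ multiply to one. By the choice of $P$, the coloring $\sigma=(\sigma_C(\theta))_C$ is admissible. Moreover $\tau_1(\theta\mid a)=\tau_1(\theta\mid o)L_a(\sigma)$. Adding $\tau_1(\theta\mid o)$ over the signals with coloring $\sigma$ gives a solution of \eqref{eq:sys}.

Every solution is a probability vector, because $L_o=1$. So the set of positive experiments with a solution is relatively closed, and (ii) follows. Clearly (ii) implies (iii).

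\heading{Step 3: (iii) implies (i).}
A solution gives the mimicking strategy $\tau_1(\sigma\mid a)=x_\sigma L_a(\sigma)$, with signal set $S^{\CC}$. Taking limits in \eqref{eq:mimic}, every experiment with at most $k$ signals is mimicked, since signals that are never sent can be added or deleted.

Now let $P$ be arbitrary, with no zero column. Every vertex of the polytope
\[
\Bigl\{\lambda\in\mathbb R_+^S:\ \sum_s\lambda_sP_u(s)=1\text{ for all }u\Bigr\}
\]
has at most $k$ non-zero coordinates. Write $(1,\dots,1)=\sum_i\alpha_i\lambda^i$ as a convex combination of vertices. Oracle~1 draws $i$ with probability $\alpha_i$, announces it, and mimics the experiment $(\lambda^i_sP_u(s))$ with some weights $\kappa^i_C$. Then \eqref{eq:mimic} holds with $\kappa_C(i,\theta)=\alpha_i\lambda^i_{\sigma_C(\theta)}\kappa_C^i(\theta)$.
\end{proof}

\begin{proof}[Proof of Observation \ref{obs:equality}]
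If $F_1$ refines $F_2$, take $\tau_1=\tau_2$. Conversely, assume the version with equality, and suppose that $\omega,\omega'$ share an $F_1$-atom but not an $F_2$-atom. By Lemma~\ref{lem:system} they lie in different CKCs. Let two players play the $2\times2$ pure coordination game at $\omega$ and at $\omega'$, with zero payoffs elsewhere. The other players have one action.

Under any $\tau_1$, the sets of equilibrium action distributions conditional on $\omega$ and on $\omega'$ coincide. Let $\tau_2$ send a sure signal on $F_2(\omega)$ and a fair coin elsewhere. Then the equal mixture of the two pure equilibria is possible at $\omega'$ and not at $\omega$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:balance}}\label{app:balance}

\begin{proof}
For (a), dominance gives an admissible coloring by Lemma~\ref{lem:system}, so $\CC$ is balanced. Assume conversely that $\CC$ is balanced.

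\heading{Step 1: Reduction to blocks.}
Mimicry makes sense on any subgraph of $\Gamma_1$: we impose \eqref{eq:mimic} on its edges only. Suppose that $P$ is mimicked on two subgraphs that share exactly one node, with signals $\theta'$ and $\theta''$.

If the shared node is an atom $a$, use all pairs $(\theta',\theta'')$. Multiply the probabilities and the weights $\kappa$ of each subgraph by the probability of the other subgraph's signal at $a$. If the shared node is a CKC $C$, use the pairs with $\sigma'_C(\theta')=\sigma''_C(\theta'')$, and multiply instead by the other subgraph's weight $\kappa_C$. In both cases \eqref{eq:mimic} holds on the union. It is therefore enough to treat a single block $H$.

We show that the CKCs of $H$ split into sets that are plain in $H$. This suffices, because Oracle~1 can then send at $a$ one independent draw from $P_{\phi_Z(a)}$ for each such set $Z$.

\heading{Step 2: Splitting a block.}
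A CKC with only one label in $H$ is a plain singleton. Let $H^*$ be the image of $H$. By balance, each oriented cycle of $H$ maps to a circulation in $H^*$.

Suppose that $C$ has two different labels $u,v$ in $H$. Two corresponding edges lie on a cycle of $H$. The image of this cycle uses only $(C,u)$ and $(C,v)$ at $C$. Decomposing the circulation into cycles shows that these two edges lie on a cycle of $H^*$. Hence all edges of $H^*$ at $C$ lie in one $2$-connected block $\Lambda$ of $H^*$. A circulation restricted to a block is again a circulation, so the CKCs of $\Lambda$ form a balanced set in $H$. Let $\psi$ be its potential.

An ear decomposition shows that a $2$-connected bipartite graph without long cycles is $K_{2,m}$ for some $m$. So there are two cases.

If $\Lambda$ has two atoms $u,v$, we may write $\psi=h\cdot(\e_v-\e_u)$ with $h$ integer-valued. For each integer $i$, take the CKCs of $\Lambda$ on which $h$ has the values $i$ and $i+1$. They form a plain set, with $\phi=u$ where $h\le i$ and $\phi=v$ elsewhere.

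If $\Lambda$ has two CKCs $C,C'$, there are vectors $g,g'$ such that $\psi(a)=g+\e_{\ell_C(a)}$ for $a\sim C$ and $\psi(a)=g'+\e_{\ell_{C'}(a)}$ for $a\sim C'$. Take a cycle of $H$ that enters $C$ with label $u$ and leaves it with label $v\ne u$. By balance it enters $C'$ with label $v$. The potential is constant in between, so $g=g'$. It is also constant across every other CKC, and $H$ is connected. Hence every value of $\psi-g$ is a unit vector, and $\{C,C'\}$ is plain. This proves (a).

\heading{Step 3: Part (b).}
Let $C_1,u_1,\dots,C_m,u_m$ be a cycle of $\Gamma_2$ with $m\ge3$. Choose $\omega_i\in C_i\cap u_{i-1}$ and $\overline\omega_i\in C_i\cap u_i$. Let $F_1$ consist of the pairs $\{\omega_i,\overline\omega_{i+1}\}$ and of singletons. It separates the states of every CKC, and $\Gamma_1$ has a unique cycle. A set is balanced if and only if it contains all or none of $C_1,\dots,C_m$. Thus $\CC$ is balanced, and every admissible coloring is constant on these CKCs. Equation~\eqref{eq:sys} at the atom $\{\omega_1,\overline\omega_2\}$ then forces $P_{u_m}=P_{u_2}$. Since $u_m\ne u_2$, dominance fails.
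\end{proof}

\subsection{Proof of Theorem \ref{thm:encoding}}

Put $d=k-1$ and $V=\{0,1,\dots,d\}$. For each $v\ge1$ fix a label $\bar v\in V\setminus\{0,v\}$. This is possible because $k\ge3$.

\heading{Step 1: From the polynomial to a gain system.}
A \emph{gain system} consists of Boolean variables, clauses and gains. A \emph{clause} is a set of three variables, and an assignment is \emph{valid} if exactly one variable in every clause is true. A \emph{gain} is a triple $(A,B,\gamma)$. Here $A,B$ are distinct variables that are never both true in a valid assignment, and $\gamma$ is one of the expressions $t_v$ or $1/t_v$.

A distribution $\nu$ on valid assignments is \emph{feasible} at $t\in(0,\infty)^d$ if every gain satisfies
\[
\gamma\,\nu(A)\le1-\nu(A)-\nu(B).
\]
It is \emph{light} if, in addition, every gain satisfies $\beta\le1$, where
\[
\beta=\nu(A)\,t_{\bar v}\quad\text{if }\gamma=t_v,\qquad
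\beta=\nu(A)\,t_{\bar v}/t_v\quad\text{if }\gamma=1/t_v .
\]

\begin{claim}\label{cl:gain}
One can construct in polynomial time a gain system with the following properties. At $t\in(0,1)^d$, a feasible distribution exists if and only if $\max_yf(t,y)\ge0$, and every feasible distribution is light. At every other $t\in(0,\infty)^d$, a light feasible distribution exists.
\end{claim}

\begin{proof}
We first work with distributions on a set of \emph{modes}. The modes are the vectors $y\in\{0,1\}^r$, polynomially many \emph{registers}, and two \emph{escapes} $q_v,q_v'$ for each $v\ge1$. We impose requirements of the form $\gamma\nu(E)\le\nu(E')$, where $E,E'$ are disjoint sets of modes.

Two opposite requirements force $\nu(E')=t_v\nu(E)$. So a new register can be forced to have $t_v$ times the mass of a given set. Two registers $\rho,\rho'$ with $\nu(\rho')=t_1\nu(E)$ and $\nu(\rho')=t_1\nu(\rho)$ give a copy, $\nu(\rho)=\nu(E)$. Unions of distinct registers give sums, and hence doubling and multiplication by positive integers written in binary.

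Write $f=f^+-f^-$, where $f^\pm$ have non-negative coefficients. For each monomial, start from the set of $y$ at which its Boolean part equals $1$. The operations above produce registers $\rho^\pm$ with
\[
\nu(\rho^\pm)=\sum_y\nu(y)f^\pm(t,y).
\]
Add a register $\rho$ with $\nu(\rho)=t_1\nu(\rho^+)$, and require $t_1\nu(\rho^-)\le\nu(\rho)$. Finally require $\nu(q_v)/t_v\le\nu(q_v')$ and $\nu(q_v')/t_v\le\nu(q_v)$.

Let $t\in(0,1)^d$. The escapes must have zero mass. Every register has a mass that is a non-negative linear combination of the masses $\nu(y)$. The only remaining condition is $\sum_y\nu(y)f(t,y)\ge0$. A distribution satisfying it exists if and only if $\max_yf(t,y)\ge0$. Lightness follows from $t_{\bar v}<1$ and $\gamma\nu(E)\le1$.

For any other $t$, choose $v$ with $t_v$ maximal, so that $t_v\ge1$. Put mass $1/2$ on each of $q_v,q_v'$. This is feasible, and it is light because $t_{\bar v}\le t_v$.

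It remains to express this with clauses. Encode modes by bit strings. For each requirement, a small circuit computes the indicator $A$ of $E$ and the indicator $B$ of the complement of $E\cup E'$. The requirement becomes the gain $(A,B,\gamma)$. Circuits are simulated as follows, with fresh auxiliary variables.
\begin{itemize}
\item The clauses $\{z,z',w\}$, $\{z,z'',w\}$, $\{z',z'',w\}$ force $z=z'=z''=0$.
\item The clause $\{\xi,\xi',z\}$ forces $\xi'=\neg\xi$.
\item The clauses $\{\xi,a,\neg\xi_1\}$, $\{\xi,b,\neg\xi_2\}$, $\{a,b,c\}$ force $\xi=\xi_1\wedge\xi_2$, and can be satisfied for all $\xi_1,\xi_2$.
\item The clause $\{\xi,z,z'\}$ forces $\xi=1$. We apply it to the gate that checks that the string encodes a mode.
\end{itemize}
The valid assignments then project onto the set of modes.
\end{proof}

\heading{Step 2: The construction.}
A \emph{network} is a finite set of vertices with a family of \emph{links}. A link $C$ is a set of vertices with an injective labeling $\ell_C:C\to V$. It defines an environment whose states are the pairs $(C,a)$ with $a\in C$. Player~1 observes $C$, player~2 observes the state, Oracle~1 observes $a$, and Oracle~2 observes $\ell_C(a)$. The CKCs are the links, and both oracles separate the states of every CKC.

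A link is \emph{full} if it carries all labels, and $X[u]$ denotes the vertex of $X$ with label $u$. A \emph{step} $u\to v$ is a link with two vertices, traversed from label $u$ to label $v$.

We use Cartesian products of full links and at most one path of steps. The links of a product are obtained by letting one coordinate run through a link of its factor while the other coordinates stay fixed. We call them the \emph{copies} of that link. All factors will start at the root $o$, and the full factors have label $0$ there. To \emph{attach} a product is to identify the factors with the corresponding axes through $o$, all other vertices and links being new.

The \emph{cell} is the following network. It has full links $X$ and $O$, and one full link for each variable, denoted by the same letter. They meet only in $o$, which has label $0$ in each.

For every clause $\{A_1,A_2,A_3\}$, attach $O\times A_1\times A_2\times A_3$. Add a new \emph{clause path} of three steps $0\to1$, from $X[1]$ to the vertex $(1,1,1,1)$ of this product.

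For every gain $(A,B,\gamma)$, take a new path $D$ starting at $o$ and attach $O\times A\times B\times D$. Select a vertex $b$ of the product whose last coordinate is the end of $D$. Add a step $Y$ from $b$ to a new vertex $b'$. Add a new \emph{return path} from $X[\bar v]$ to $b'$, made of \emph{up-steps} $0\to v$ followed by \emph{down-steps} $v\to0$. The details are these:
\[
\begin{array}{l|cc}
 & \gamma=t_v & \gamma=1/t_v\\ \hline
\text{path }D & \text{one step }v\to0 & \text{two steps }D_1,D_2:\ 0\to v\\
(O,A,B)\text{-coordinates of }b & (0,v,0) & (v,0,v)\\
\text{step }Y & 0\to\bar v & v\to\bar v\\
\text{up-steps, down-steps} & 2,\ 2 & 4,\ 1
\end{array}
\]
For a set $Z$ of links, define for this gain
\[
j(Z)=\begin{cases}Z(A)-Z(D),&\gamma=t_v,\\ Z(O)+Z(B)+Z(D_1)+Z(D_2)-Z(X),&\gamma=1/t_v.\end{cases}
\]

Let $R$ be the number of variables plus three times the number of gains, and let $M=2R+1$. The whole network has full links $X_1,\dots,X_{M+1}$ that meet in $o$, with label $0$ there. It has $M$ cells, where cell $i$ uses $X=X_i$ and $O=X_{i+1}$ and is otherwise new. Finally, attach $X_1\times X_{M+1}$. Each product has at most $3k^4$ vertices, so the network has polynomial size.

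\heading{Step 3: Dominance implies \eqref{eq:minmax}.}
Fix $t\in(0,1)^d$ and let $p=(1,t_1,\dots,t_d)$. Consider the experiment with two signals whose columns are $\varepsilon p$ and $\mathbf 1-\varepsilon p$. An admissible coloring is determined by the balanced set $Z$ that receives the first signal. The coordinates of potentials sum to zero, so $L_a=p^{\psi_Z(a)}(1+O(\varepsilon))$.

Equation~\eqref{eq:sys} shows that $x_Z/\varepsilon$ is bounded for $Z\ne\emptyset$. Passing to a limit as $\varepsilon\to0$, we obtain weights $c_Z\ge0$ on balanced sets with
\begin{equation}\label{eq:rare}
\sum_{Z\ni C}c_Z\,p^{\psi_Z(a)}=p_{\ell_C(a)}\qquad(a\in C).
\end{equation}

\begin{claim}\label{cl:grid}
In an attached product, a balanced set contains all or none of the copies of any link. If $c_Z>0$, then $Z$ does not contain links from two different factors.
\end{claim}

\begin{proof}
Consider a slice $C\times C'$, where $C$ is full and $C'$ is a link of another factor. Let $C_u$ be the copy of $C$ at label $u$ of $C'$, and define $C'_i$ in the same way. Equation~\eqref{eq:pot} around a rectangle gives
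\[
\bigl(Z(C_u)-Z(C_v)\bigr)(\e_{i'}-\e_i)=\bigl(Z(C'_i)-Z(C'_{i'})\bigr)(\e_v-\e_u).
\]
Given $u\ne v$, choose $i\ne i'$ with $\{i,i'\}\ne\{u,v\}$. The two vectors are then independent, so $Z(C_u)=Z(C_v)$. It follows that $Z(C'_i)=Z(C'_{i'})$ for all $i,i'$. At most one factor is not full, so the first assertion follows.

The link $C'$ has labels $u,v$ with $p_u\ne p_v$, since $p_0=1$ and all $t_v<1$. Let $a\in C_u$ and $a'\in C_v$ have the same label in these links. Subtracting \eqref{eq:rare} for $(C_u,a)$ from \eqref{eq:rare} for $(C_v,a')$ gives
\[
\Bigl(\frac{p_v}{p_u}-1\Bigr)\sum_{Z\ni C,C'}c_Z\,p^{\psi_Z(a)}=0.
\]
This proves the second assertion.
\end{proof}

By \eqref{eq:rare}, some set of positive weight contains $X_1$. By Claim~\ref{cl:grid} it does not contain $X_{M+1}$. So there is a cell in which the family
\[
\mathcal Z=\{Z:\ c_Z>0,\ X\in Z,\ O\notin Z\}
\]
is non-empty. We work in this cell.

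Each $Z\in\mathcal Z$ defines an assignment, in which the variables belonging to $Z$ are true. Compare the two routes from $o$ to the end of a clause path. Equation~\eqref{eq:pot} gives $Z(O)+\sum_iZ(A_i)\ge Z(X)$, so at least one variable of the clause is true. By Claim~\ref{cl:grid} at most one is. The assignment is therefore valid. Let $\nu$ be the distribution on assignments obtained by normalizing $c$ on $\mathcal Z$.

Fix a gain, and compare the route from $o$ to $b'$ through $b$ with the route through $X[\bar v]$. Only $X$ and $Y$ affect coordinate $\bar v$ of the potential, so $Z(Y)=Z(X)$ for every balanced $Z$. For $Z\ni X$ we have $p^{\psi_Z(b)}/p_{\ell_Y(b)}=t_v^{j(Z)}$. Equation~\eqref{eq:rare} for $(X,o)$ and $(Y,b)$ gives
\[
\sum_{Z\ni X}c_Z\bigl(t_v^{j(Z)}-1\bigr)=0 .
\]
Let $Z\ni X$ have positive weight. By Claim~\ref{cl:grid}, $t_v^{j(Z)}$ equals $\gamma$ if $A\in Z$, equals $1$ if $O\in Z$ or $B\in Z$, and otherwise lies in $\{\gamma,1,1/\gamma\}$. Let $c^+$ and $c^-$ be the total weights of the values $\gamma$ and $1/\gamma$. Both come from $\mathcal Z$ alone, and the last equation says that $c^-=\gamma c^+$. The sets containing $A$ are counted in $c^+$, while the sets counted in $c^-$ contain neither $A$ nor $B$. Hence $\gamma\nu(A)\le1-\nu(A)-\nu(B)$.

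So $\nu$ is feasible at $t$. Claim~\ref{cl:gain} and continuity give \eqref{eq:minmax}.

\heading{Step 4: Partitions of a cell.}
From now on assume \eqref{eq:minmax}. By Claim~\ref{cl:gain}, a light feasible distribution exists at every $t\in(0,\infty)^d$.

We partition the links of a cell into sets called \emph{tokens}. First we distribute $X$, $O$, the variables and the steps of the paths $D$, each together with all its copies. There are two ways to do this.

In an \emph{idle} partition, one token owns $X$ and $O$. Each of the other links just listed has its own token.

An \emph{active} partition depends on a valid assignment. It also depends on a decision whether to \emph{compensate}, made for each gain whose $A$ and $B$ are both false. A token $Z^*$ owns $X$ and the true variables. If such a gain has $\gamma=t_v$, then $Z^*$ owns $D$ when we compensate. If it has $\gamma=1/t_v$, then $Z^*$ owns $D_1$, and also owns $D_2$ when we compensate. Every other listed link, including $O$, has its own token. Thus
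\begin{equation}\label{eq:j}
t_v^{j(Z^*)}=\begin{cases}\gamma&\text{if $A$ is true},\\ 1/\gamma&\text{if we compensate},\\ 1&\text{otherwise.}\end{cases}
\end{equation}

Both kinds of partition are completed by the same rules.
\begin{itemize}
\item The token that owns $X$ owns every step $Y$.
\item The four factors of a clause belong to four different tokens, one of which owns $X$. Each of the other three receives one step of the clause path.
\item On a return path, each token with $j=1$ receives an up-step, and each token with $j=-1$ receives a down-step. For $\gamma=t_v$ there is one token of each kind. For $\gamma=1/t_v$ there are either four and one, or three and none. If one up-step and one down-step remain, they form a new \emph{spare} token.
\end{itemize}
The steps are allotted uniformly at random, subject to these rules.

Every token is balanced in the cell. On a product its potential is the sum of the potentials on the factors. The three rules make the two routes to the end of each added path agree.

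Moreover, every token other than $Z^*$ is plain, with the following maps $\phi$.
\begin{itemize}
\item Suppose the token owns a single listed link. In products containing that link, $\phi$ is the label of the corresponding coordinate. For a step of $D$, this means the initial label before the step and the final label after it. We set $\phi(b')=\phi(b)$, and on an added path $\phi$ changes only at the token's own step. Elsewhere $\phi=\phi(o)$, which is $v$ for a step $v\to0$ and $0$ otherwise.
\item For the token owning $X$ and $O$, the map $\phi$ is the label on $X$ and on $O$, and the $O$-coordinate in products. It is $1$ on clause paths, $\bar v$ on return paths, and $0$ elsewhere.
\item For a spare token, $\phi$ is $v$ between its two steps and $0$ elsewhere.
\end{itemize}

\heading{Step 5: Loads.}
Fix $t\in(0,\infty)^d$, put $p=(1,t)$, and choose a light feasible $\nu$. Draw an assignment from $\nu$. For each gain write $\alpha=\nu(A)$, and compensate with total probability $\gamma\alpha$. Feasibility makes this possible. For the resulting random active partition, define the \emph{load}
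\[
h_t(C)=\mathbb E\Bigl[Z^*(C)\,\frac{p^{\psi_{Z^*}(a)}}{p_{\ell_C(a)}}\Bigr],
\]
which does not depend on the choice of $a\in C$.

The token $Z^*$ owns links from at most one factor of each product. So the load is $\nu(A)$ on every copy of a variable $A$. It is $1$ on $X$, and $0$ on the copies of $O$ and on clause paths. By \eqref{eq:j}, the load on $Y$ is $1+\alpha(\gamma-1)+\gamma\alpha(1/\gamma-1)=1$. The remaining loads are
\[
\begin{array}{l|cc}
 & \gamma=t_v & \gamma=1/t_v\\ \hline
\text{copies of steps of }D & \alpha & D_1:\ 1-\alpha-\nu(B),\quad D_2:\ \alpha\\
\text{each up-step} & \beta/2 & \beta/4\\
\text{each down-step} & \beta/2 & \beta
\end{array}
\]
Indeed, the step $D$ is owned with probability $t_v\alpha$ and contributes $1/t_v$. The step $D_2$ is owned with probability $\alpha/t_v$ and contributes $t_v$. The token enters a return path with potential $\e_{\bar v}-\e_0$, so an up-step contributes $t_{\bar v}$ and a down-step contributes $t_{\bar v}/t_v$. The probabilities of owning an up-step and a down-step are $\alpha$ and $t_v\alpha$ when $\gamma=t_v$. They are $\alpha/t_v$ and $\alpha$ when $\gamma=1/t_v$.

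Now let $J$ range over the tokens of the random idle partition, other than the one owning $X$ and $O$. There are at most $R$ of them. Let $\bar J(C)$ be the probability that $J$ contains $C$. Define $\lambda_J(t)$ as follows. If $J$ owns a variable or a step of $D$, it is the load on that link. If $J$ is spare, it is $\beta-\alpha$ for $\gamma=t_v$, and $\beta$ for $\gamma=1/t_v$. Lightness gives $|\lambda_J(t)|\le1$.

\begin{claim}\label{cl:load}
For every link $C$ of the cell, $h_t(C)-\sum_J\lambda_J(t)\bar J(C)$ does not depend on $t$.
\end{claim}

\begin{proof}
The difference is $1$ on $X$ and on the steps $Y$. It is $0$ on the copies of $O$, of the variables, and of the steps of $D$. On a clause path the sum equals $\frac13\sum_i\nu(A_i)=\frac13$, so the difference is $-\frac13$.

On a return path with $\gamma=t_v$, the sum is $\frac12(\alpha+\beta-\alpha)$ on every step, so the difference is $0$. When $\gamma=1/t_v$, the sum on the down-step is $\beta$, and the difference is $0$. On each up-step the sum is
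\[
\tfrac14\bigl(\nu(B)+(1-\alpha-\nu(B))+\alpha+\beta\bigr)=\tfrac14(1+\beta),
\]
so the difference is $-\frac14$.
\end{proof}

\heading{Step 6: Solving the system in a cell.}
Fix a positive experiment $P$, and put $t(s)=(P_v(s)/P_0(s))_{v\ge1}$. Giving one color to each token of a partition produces an admissible coloring. We define three kinds of measures on such colorings. Unless stated otherwise, each plain token $Z$ receives an independent color with law $P_{\phi_Z(o)}$.
\begin{itemize}
\item The probability measure $\mathbf A$ draws $s$ from $P_0$, draws the active partition of Step~5 at $t(s)$, and gives $Z^*$ the color $s$.
\item The probability measure $\mathbf I$ uses the random idle partition.
\item The measure $\mathbf I_J$ is the same as $\mathbf I$, except that $J$ receives the color $s$ with weight $(1-\lambda_J(t(s)))P_{\phi_J(o)}(s)$. It is non-negative and has mass at most $2$.
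\end{itemize}

Multiplication by $L_a$ replaces $P_{\phi_Z(o)}$ by $P_{\phi_Z(a)}$ for every plain token $Z$. Consider a partition in which $C$ belongs to one of the independently colored tokens. Its contribution to the left side of \eqref{eq:sys} is $P_{\ell_C(a)}(s)$ times a number that does not depend on $s$. The other contributions come from $Z^*$ under $\mathbf A$ and from $J$ under $\mathbf I_J$. Dividing the left side of \eqref{eq:sys} by $P_{\ell_C(a)}(s)$, we therefore obtain
\[
h_{t(s)}(C)\ \text{ under }\mathbf A,\qquad
\bigl(1-\lambda_J(t(s))\bigr)\bar J(C)\ \text{ under }\mathbf I_J,
\]
up to terms that do not depend on $s$. Under $\mathbf I$ the quotient is $1$. Set
\[
x=\frac1M\Bigl(\mathbf A+\sum_J\mathbf I_J\Bigr)+\delta\,\mathbf I,
\]
where $\delta$ makes the total mass equal to $1$. Since $M=2R+1$, we have $\delta\ge0$.

By Claim~\ref{cl:load}, the left side of \eqref{eq:sys} under $x$ equals $\eta_CP_{\ell_C(a)}(s)$ for some $\eta_C$ that does not depend on $s$. Summing over $s$ gives $\eta_C=\sum_\sigma x_\sigma L_a(\sigma)$ for every $a\in C$. So links with a common vertex have the same $\eta_C$. The cell is connected and $L_o=1$, so all $\eta_C$ equal $1$. Thus $x$ solves \eqref{eq:sys} in the cell.

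Under $x$ the cell is active with probability $1/M$. Given that it is active, the colors of $X$ and $O$ are independent with law $P_0$. Given that it is idle, they are equal with law $P_0$.

\heading{Step 7: Joining the cells.}
Draw $i$ uniformly from $\{1,\dots,M\}$, and draw $s,s'$ independently from $P_0$. Color $X_1,\dots,X_i$ with $s$ and $X_{i+1},\dots,X_{M+1}$ with $s'$. Declare cell $i$ active and all other cells idle. For every cell, its status and the colors of its $X$ and $O$ now have the same joint law as under $x$. Complete the coloring of each cell from the corresponding conditional law of $x$. In $X_1\times X_{M+1}$, give the copies of the two factors the colors $s$ and $s'$.

The cells and this last product overlap only in links $X_1,\dots,X_{M+1}$. There the potentials are determined by the colors of these links, so they agree. The whole coloring is therefore admissible.

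Each cell has marginal law $x$, and for a vertex $a$ of a cell, $L_a$ depends only on the coloring of that cell. So \eqref{eq:sys} holds in every cell. It holds in $X_1\times X_{M+1}$ because $s$ and $s'$ are independent. By Lemma~\ref{lem:system}, Oracle~1 dominates Oracle~2.

\heading{Step 8: Two states in every CKC.}
Enlarge every step to a full link by adding vertices that belong to no other link. Then replace every full link by the $k$ steps $0\to1\to\dots\to d\to0$ on its vertices. A balanced set contains all or none of these $k$ steps. The admissible colorings of the two networks thus correspond bijectively, with the same $L_a$ at the old vertices. For each old link and each signal, the new equations in \eqref{eq:sys} are proportional to the old ones. So dominance is unaffected, and the new environment has the required form. \qed

\subsection{Proofs of Theorem \ref{thm:dichotomy} and Observation \ref{obs:few}}

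\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
A long cycle of $\Gamma_2$ gives a cycle of $K$. So if $K$ is a forest, Lemma~\ref{lem:system} and Theorem~\ref{thm:balance}(a) give the criterion. To test balance, compute the potential along a spanning forest of $\Gamma_1$ and check the remaining edges.

\heading{Hardness.}
It is $\Ptwo$-complete to decide whether a formula $\Phi(z,w)$ in $3$-CNF satisfies $\forall z\in\{0,1\}^m\ \exists w\ \Phi(z,w)$ \citep{Wrathall}. Put $U=\sum_{i=1}^m2^{i-1}z_i$. Let $N(z,w)$ be the polynomial of degree at most three that counts the violated clauses. With $y=(z,w)$, define
\[
f(t,y)=(2^mt_1-U)(U+1-2^mt_1)-N(z,w).
\]
The product is at most $1/4$. Hence $f\ge0$ exactly when $\Phi(z,w)$ holds and $2^mt_1\in[U,U+1]$. These intervals cover $[0,2^m]$, and the midpoint of each belongs to no other. So \eqref{eq:minmax} is equivalent to $\forall z\,\exists w\,\Phi$. Now apply Theorem~\ref{thm:encoding}, with $k$ the length of a cycle of $K$.

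\heading{Membership.}
We use Theorem~4.1.2 of \citet{BPR}. It concerns a non-empty subset of $\mathbb R^m$ defined by strict polynomial inequalities of degree at most $\Delta$, with integer coefficients of bit length at most $B$. Such a set contains a rational point of bit length $B\Delta^{O(m)}$. The bound does not depend on the number of inequalities.

Fix a component of $\Gamma_1$ and consider \eqref{eq:sys} with $k$ signals, where $k$ is bounded by the size of $K$. The system has at most $k|\Omega|$ rows. Its non-zero entries are monomials in the entries of $P$, with exponents between $-|\CC|$ and $|\CC|$. Clear denominators and eliminate the last column of $P$. Every minor of the augmented matrix is then an integer polynomial in $k(k-1)$ variables, with polynomially bounded degree and bit length. A solvable system has a basic solution, so by Cramer's rule the signs of these minors determine solvability.

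The positive experiments without a solution form an open set, by Step~2 in the proof of Lemma~\ref{lem:system}. If this set is non-empty, it contains a point at which only the identically zero minors vanish. Impose the strict signs of the other minors at that point, together with positivity of $P$. The quoted theorem gives a rational experiment of polynomial bit length that has no solution.

So dominance holds if and only if $F_1$ refines $F_2$ in every CKC and \eqref{eq:sys} is solvable for all rational positive $P$ with $k$ signals and polynomial bit length. For such $P$, a basic solution consists of polynomially many admissible colorings with rational weights of polynomial bit length. It can be verified in polynomial time. This places the problem in $\Ptwo$.

The last assertion of the theorem is the case of a complete graph $K$.
\end{proof}

\begin{proof}[Proof of Observation \ref{obs:few}]
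First check refinement in every CKC. In each component of $\Gamma_1$, keep the root and the atoms of a minimal tree that joins it to all the CKCs. For each unbalanced set of CKCs, also keep the atoms of one cycle on which balance fails. These atoms are found in polynomial time, and their number is bounded in terms of $|\CC|$.

Deleting the other atoms changes neither the admissible colorings nor the solutions of \eqref{eq:sys}. Only finitely many labeled graphs can remain, up to isomorphism. By Lemma~\ref{lem:system}, the answer can be read from a finite table.
\end{proof}

\subsection{Proof of Proposition \ref{prop:equiv}}

\begin{proof}
Under the stated conditions, the CKCs of each block form a plain set in that block, for either order of the oracles. Step~1 in Appendix~\ref{app:balance} then gives equivalence.

Conversely, let the oracles be equivalent. By Lemma~\ref{lem:system} their partitions coincide in every CKC, and $\CC$ is balanced in both directions. Orient all edges from CKCs to atoms. Balance says that every circulation of either graph is a circulation of the other. Cycles are the minimal supports of non-zero circulations, so the two graphs have the same cycles as edge sets. Their blocks therefore have the same edge sets.

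Let $(C,a)$ and $(C',a)$ be distinct edges of one block of $\Gamma_1$. They lie on a common cycle, which is also a cycle of $\Gamma_2$. A non-empty proper part of that cycle carries no circulation. Hence a balanced set contains all or none of its CKCs, and every admissible coloring has $\sigma(C)=\sigma(C')$. Equation~\eqref{eq:sys} at $a$ gives $P_{\ell_C(a)}=P_{\ell_{C'}(a)}$ for every positive experiment. So the two edges share an $F_2$-atom. Exchanging the oracles completes the proof.
\end{proof}

\end{document}
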